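\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\tO}{\widetilde O}
\newcommand{\tG}{\widetilde G}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Err}{\mathrm{Err}}

\title{Consensus in label propagation on binomial random graphs\\ of average degree below $n^{1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the label propagation algorithm Max-LPA, the vertices of a graph start with distinct labels and repeatedly adopt the most frequent label in their closed neighborhood, with ties resolved by a fixed order on the labels. On the binomial random graph $G(n,p)$, this algorithm was known to reach consensus when $np\gg n^{2/3}$, whereas simulations place the onset of consensus near $np=n^{1/5}$.

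We prove that consensus occurs at average degrees below $n^{1/4}$. For every $\alpha$ in an explicit open interval around $0.2444$, Max-LPA on $G(n,p)$ with $np=n^{\alpha}$ asymptotically almost surely reaches consensus within thirteen rounds. Moreover, the surviving label is not one that is most represented after the first round. For this tie-breaking rule, these results answer two questions of Kiwi, Lichev, Mitsche and Pra\l{}at.

The proof identifies a mechanism that lets the process escape premature convergence: a polynomially small fraction of the vertices lose all their support in the third round, and they make the smallest labels supercritical. Our main tool is a resampling lemma that renews almost all edges of the graph without changing the past of the process.
\end{abstract}

\section{Introduction and main contributions}

Label propagation, introduced by Raghavan, Albert and Kumara~\cite{RAK}, is among the simplest heuristics for community detection. Each vertex keeps copying the label that is most popular around it, and the final label classes are reported as communities. The binomial random graph $G(n,p)$ consists of a single community, so the correct output on it is \emph{consensus}, a state in which all labels agree. A basic problem is to decide how sparse the graph can be for this to happen.

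We study the algorithm Max-LPA of Kothapalli, Pemmaraju and Sardeshmukh~\cite{KPS}, with the order of the labels reversed as in~\cite{KLMP}. The vertex set is $[n]$, and vertex $v$ starts with label $v$; on $G(n,p)$ this is equivalent to a uniformly random initial ranking. In each round, all vertices simultaneously adopt the smallest of the most frequent labels in their closed neighborhood. The set of vertices carrying a given label after the first round is the \emph{basin} of that label.

It was shown in~\cite{KPS} that consensus is reached a.a.s.\footnote{Asymptotically almost surely, that is, with probability $1-o(1)$.} if $np\ge n^{3/4+\eps}$, and it was conjectured there that logarithmic degree suffices. Knierim, Lengler, Pfister, Schaller and Steger~\cite{KLPSS} disproved this: the process converges prematurely even when $np$ is a sufficiently small power of $n$. Their simulations point to a threshold near $np=n^{1/5}$. Kiwi, Lichev, Mitsche and Pra\l{}at~\cite{KLMP} obtained consensus for $n^{2/3}\ll np\ll n$, and for $n^{5/8+\eps}\le np\ll n$ in the variant where ties after the first round are broken at random. They singled out average degree $n^{1/2}$ as a barrier and left it as an open problem to pass it. In their results the label with the largest basin wins, and they also asked whether there is a regime with consensus on another label.

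Our main result answers both questions for Max-LPA.

\begin{theorem}\label{thm:main}
Fix $\alpha\in(32/131,\,11/45)$ and let $np=n^{\alpha}$. Then, a.a.s., Max-LPA on $G(n,p)$ reaches consensus within thirteen rounds. In addition, a.a.s.,
\begin{itemize}
\item the surviving label is at most $(np)^{1/4}$;
\item the basin of the surviving label is not a largest basin.
\end{itemize}
\end{theorem}

In particular, any consensus threshold for Max-LPA has exponent at most $32/131<0.2443$. The previous bound was $2/3$, and the empirical value is $0.2$.

The theorem has two limitations. First, its interval of exponents is short, and consensus is not known to be monotone in $p$. We make no claim about exponents between $11/45$ and $2/3$, and we do not determine the least exponent at which consensus occurs; Section~\ref{sec:concl} explains why we expect it to be $4/17$. Second, the proof relies on the deterministic tie-breaking rule and does not apply to the randomized variant of~\cite{KLMP}.

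\subsection{Outline of the proof}

Write $d=np$ and $\rho=d^4/n$, so that $\rho$ is a small negative power of $n$. After two rounds the process looks frozen. The label classes are essentially trees of depth at most two, and almost every vertex sees its own label twice and every other label at most once.

In round three, about a fraction $\rho$ of the vertices see a smaller label twice and switch to it. With probability about $\rho^2$, both neighbors responsible for such a switch change their own labels in the same round. The switching vertex then typically sees no label twice, so in round four it takes the smallest of about $d$ labels. Although only about $\rho^3n$ vertices do this, their choices are concentrated on very few labels, whose classes grow from size $d^2$ to size $\rho^3d^3$. In round five almost every vertex sees one of these labels twice, and about $\rho^{-8}$ labels share the graph.

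At this point the largest class leads the second largest by a relative margin of only $d^{-1/2+o(1)}$, inherited from the basin sizes. Two more rounds amplify this margin, and after that the expansion properties of $G(n,p)$ force consensus.

\subsection{Technical tools}

The exploration in~\cite{KLMP} keeps most of the graph unexposed until the decisive round. This is not possible here, since the outcome of the early rounds depends on the absence of repeated labels in entire neighborhoods. We record only those edges along which a winning label was received. Lemma~\ref{lem:resample} shows that the other edges can be replaced by those of an independent random graph, with few and explicit exceptions, while the past of the process and the law of the graph are preserved exactly.

A second difficulty is that we know the class sizes after round four only up to logarithmic factors, but need their ratios to within $o(d^{-1/2})$. We therefore compare labels in pairs, by conditioning on the union of two classes and splitting it with independent coins. A similar device handles the sixth and seventh rounds.

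\subsection{Related work}

The idea of following fluctuations of basin sizes through later rounds comes from~\cite{KLMP}. The growth of a class through vertices with two neighbors in it is a form of bootstrap percolation, for which the critical size in $G(n,p)$ has order $n/d^2$; see Janson, \L{}uczak, Turova and Vallier~\cite{JLTV}.

For majority dynamics with two opinions, a line of work including~\cite{BCOTT,FKM,CKLT} recently led Goel and Sah~\cite{GS} to prove unanimity at all polynomial degrees. They condition on the degrees into a bounded number of history classes, whereas we have polynomially many classes. Our last step, contraction by pseudorandomness, is standard in that literature; see for example~\cite{CKLT}. The resampling lemma is proved by a heat-bath update, and the upper bound it provides also follows from Harris's inequality~\cite{Har}.

\section{Preliminaries}

\paragraph{Notation.}
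Let $G=G(n,p)$. We write $N(S)$ and $N[S]$ for the set of neighbors and the closed neighborhood of $S$, and $N^r[S]$ for the set of vertices within distance $r$ of $S$. The label of $v$ at time $t$, that is, after round $t$, is $\sigma_t(v)$. We put $S_t(a)=\sigma_t^{-1}(a)$, $s_t(a)=|S_t(a)|$ and $S_t(\cL)=\bigcup_{a\in\cL}S_t(a)$. The \emph{center} of $v$ is the vertex $\sigma_1(v)$, and $v$ is a \emph{local minimum} if $\sigma_1(v)=v$. A vertex \emph{votes} in round $t$ if the labels in its closed neighborhood at time $t-1$ are distinct; it then takes the smallest of them.

We write $f\lesssim g$ or $f=\tO(g)$ if $|f|\le g\log^{O(1)}n$, and $f\approx g$ if $f\lesssim g\lesssim f$. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $n^{-\omega(1)}$. We ignore rounding.

\paragraph{Parameters.}
Let $d=np$ and define $u$ by $n=d^{4+u}$. The hypothesis of Theorem~\ref{thm:main} reads
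\begin{equation}\label{eq:u}
1/11<u<3/32.
\end{equation}
Fix $\eta>0$ sufficiently small in terms of $u$, and set
\begin{gather*}
\rho=d^{-u}=pd^3,\qquad s=\rho^3d^3,\qquad \eps_m=d^{-1/2}+m\rho^8,\\
K_1=\frac{n\log^2n}{d},\quad K_2=\frac{n\log^2n}{d^2},\quad K_3=d^{1+u+\eta},\quad K=d^{8u+\eta},\quad K_0=Kd^{-1/2}.
\end{gather*}
Note that $ps=\rho^4$. The labels in $[K]$ are called \emph{top} labels. For such a label let $B_m=N(m)\setminus[K_1]$ and $\beta_m=|B_m|$, so that w.v.h.p.\ $\beta_m=d+\tO(\sqrt d)$.

\paragraph{Probabilistic tools.}
The standard estimates we need are gathered in Appendix~\ref{ap:tools}. Here we state the resampling lemma.

A \emph{witness} of $v$ in round $i$ is a neighbor $w$ with $\sigma_{i-1}(w)=\sigma_i(v)$. The \emph{history} $\cH_t$ records all labels and witnesses in rounds $1,\ldots,t$; in particular, it determines who votes. Let $W_t$ be the graph joining each vertex to its witnesses in these rounds. Given $\cH_t$ and a graph $F$, a pair $vw$ is \emph{risky in $F$} if, for some $0\le i<t$ and possibly after exchanging $v$ and $w$,
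\begin{enumerate}
\item[(R1)] $\sigma_i(w)=\sigma_i(x)$ for some $x\in N_F[v]\setminus\{w\}$, or
\item[(R2)] $v$ votes in round $i+1$ and $\sigma_i(w)<\sigma_{i+1}(v)$.
\end{enumerate}

\begin{lemma}[Resampling]\label{lem:resample}
Condition on $\cH_t$, fix a list of distinct pairs $e_1,\ldots,e_r$, and let $G^*$ be an independent copy of $G(n,p)$. There is a random graph $\tG$, with the same conditional law as $G$, that agrees with $G$ off the list and has the following description on the list. Its edges are those of $W_t\cup G^*$, except for some \emph{rejected} edges of $G^*\setminus W_t$, and $e_j$ can be rejected only if it is risky in $G\cup(G^*\cap\{e_1,\ldots,e_{j-1}\})$.
\end{lemma}

The proof is in Appendix~\ref{ap:resample}. Whenever we condition on a history, we assume that it has all properties of histories established up to that point, and failure probabilities are averaged over such histories. A statement that holds w.v.h.p.\ for $\tG$ also holds w.v.h.p.\ for $G$. We may therefore use different lists for different vertices or labels and then take a union bound.

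\section{Technical overview of the three stages}

The proof of Theorem~\ref{thm:main} rests on three propositions, which are proved in Appendix~\ref{ap:main}.

\subsection{Escape during the first four rounds}

A top label has about $d^2$ vertices at time $3$, and each of them typically has about $\rho^3d$ neighbors that vote in round $4$. The resulting class size is nearly proportional to the basin size.

\begin{proposition}\label{prop:four}
A.a.s., for every $m\le K$,
\[
s_4(m)\approx s\qquad\text{and}\qquad s_4(m)=\frac{\beta_m}{\beta_1}\,s_4(1)+\tO(d^{-1/16}\eps_ms).
\]
\end{proposition}

\subsection{Selection in the fifth round}

A vertex has two neighbors in a given top class with probability about $\rho^8$, so the first $\rho^{-8}$ labels or so cover the graph. Up to $K_3$ classes have comparable size, but the inequality $u>1/11$ ensures that few vertices see any of them three times. The leader $\ell$ is determined by a competition between priority and basin size.

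\begin{proposition}\label{prop:five}
A.a.s.\ there is a label $\ell\le K_0$ with $s_5(\ell)\approx\rho^8n$ such that $\delta_m=1-s_5(m)/s_5(\ell)$ satisfies
\[
\delta_m\ge d^{-1/2-2\eta}\ \ (m\ne\ell),\qquad \delta_m\gtrsim\min\{1,m\rho^8\}\ \ (m>K_0),\qquad \delta_m\lesssim\eps_m\ \ (m\le K).
\]
\end{proposition}

\subsection{Amplification in the sixth and seventh rounds}

A vertex now has about $\lambda\approx\rho^8d$ neighbors in each leading class. Round $6$ multiplies relative gaps by about $\sqrt\lambda$. The inequality $u<3/32$ ensures that the resulting lead is much larger than $n/d$, so that it is visible in a typical neighborhood. Round $7$ amplifies it once more.

\begin{proposition}\label{prop:seven}
A.a.s.\ $s_7(\ell)\gtrsim nd^{5/4-18u}$, and $s_7(m)\le(1-d^{3/4-10u-5\eta})\,s_7(\ell)$ for every $m\neq\ell$.
\end{proposition}

From such a configuration, consensus follows from estimates that hold for all vertex sets simultaneously.

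\section{Concluding remarks}\label{sec:concl}

The remarks in this section are heuristic. Classes of size $\rho^3d^3$ exceed the critical size $n/d^2$ of bootstrap percolation exactly when $d\gg n^{4/17}$. We conjecture that $4/17=0.2352\ldots$ is the infimum of the exponents at which Max-LPA reaches consensus. A proof of the lower bound would have to control the process for an unbounded number of rounds. The same appears to be needed for consensus at most exponents below $1/2$, where the classes do not jump to size $n^{1+\Omega(1)}/d$ in a bounded number of steps.

With random tie-breaking, a vote does not favor small labels, and the classes should remain of size about $d$. This suggests that the variant of~\cite{KLMP} fails to reach consensus for all $np\le n^{1/3-\eps}$, so that the two rules would have different thresholds.

\appendix

\section{Appendix}

\subsection{Probabilistic tools}\label{ap:tools}

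Besides Chernoff's bound and the de Moivre--Laplace estimates for binomial probabilities, we use the following facts; see~\cite{BLM,KV}.
\begin{itemize}
\item (Adapted Chernoff bound.) If the conditional expectations of an adapted sequence of indicators sum to at most $\mu$, then w.v.h.p.\ the indicators sum to at most $2\mu+\log^2n$.
\item (McDiarmid.) A function of independent variables with bounded differences $c_i$ is w.v.h.p.\ within $(\sum_i c_i^2)^{1/2}\log n$ of its mean.
\item (Efron--Stein.) A function of $r$ independent Bernoulli$(p)$ variables with bounded differences $2$ has variance at most $4rp$.
\item (Kim--Vu.) Let $f$ be a multilinear polynomial of bounded degree, with nonnegative coefficients, in at most $n^2$ independent indicators. If all its partial derivatives of positive order have expectation at most $\Delta$, then w.v.h.p.\ $|f-\E f|\lesssim\sqrt{\Delta(\Delta+\E f)}$.
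\end{itemize}
By \emph{revealing $v$ last} we mean the following use of Chernoff's bound: if weights $0\le\psi(w)\le\Delta$ are determined by $G-v$, then w.v.h.p.
\begin{equation}\label{eq:last}
\sum_{w\in N(v)}\psi(w)\lesssim\Delta+p\sum_w\psi(w).
\end{equation}
A cycle is \emph{short} if it has length at most four.

\begin{lemma}\label{lem:pseudo}
W.v.h.p.\ the following hold, for all vertex sets $S$ and $Q$.
\begin{enumerate}
\item[(a)] Every vertex has degree $(1+o(1))d$ and lies on $\tO(1)$ short cycles; thus all codegrees are $\tO(1)$. Every vertex has at least one and at most $\tO(1)$ neighbors in $[K_1]$. It has at least one neighbor in $N([K_2])$, and at most $\tO(1)$ unless it lies in $[K_2]$. Every label $a\le n/d$ has a basin of size at least $d/3$.
\item[(b)] For $j\in\{2,3\}$, at most $\tO(|S|+n(p|S|)^j)$ vertices have $j$ or more neighbors in $S$.
\item[(c)] There are $\tO(|S|+|Q|+p|S||Q|)$ edges between $S$ and $Q$.
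\item[(d)] If $h>0$ and $\gamma=h^2/(p|S|+h)\ge\log^2n$, then at most $\tO(|S|/\gamma)$ vertices $v$ satisfy $\big||N[v]\cap S|-p|S|\big|>h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of short cycles through a vertex has mean $O(\rho)$, and its derivatives have mean $O(1)$, so Kim--Vu applies. The rest of (a) follows from Chernoff's bound. For (b) and (c), use Chernoff's bound with additive errors $|S|\log^2n$ and $(|S|+|Q|)\log^2n$, and take a union bound over the sets. For (d), let $r=\lceil|S|\log^2n/\gamma\rceil\le|S|$. If $r$ given vertices deviate in the same direction, then the sum of their degrees into $S$ deviates by $\Omega(rh)$, which has probability $e^{-\Omega(r\gamma)}$. There are at most $n^{2|S|}$ choices for $S$ and these vertices.
\end{proof}

\begin{corollary}[Elimination]\label{cor:elim}
On the event of Lemma~\ref{lem:pseudo}, suppose that $s_t(a)\le(1-\eps)s_t(b)$ for all $a\in\cL$, and that $\gamma=\eps^2p\,s_t(b)\ge\log^3n$. Then $|S_{t+1}(\cL)|\lesssim(s_t(b)+|S_t(\cL)|)/\gamma$.
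\end{corollary}

\begin{proof}
A vertex that adopts $a\in\cL$ deviates by more than $h=\eps p\,s_t(b)/3$ with respect to $S_t(b)$ or $S_t(a)$. Apply Lemma~\ref{lem:pseudo}(d) to each of these classes.
\end{proof}

\subsection{Proof of the resampling lemma}\label{ap:resample}

\begin{proof}[Proof of Lemma~\ref{lem:resample}]
Start from $G$ and go through the list. If both states of $e_j$ in the current graph produce the history $\cH_t$, give $e_j$ its state in $G^*$; otherwise leave it unchanged. This resamples $e_j$ from its conditional law given $\cH_t$ and all other pairs, so the conditional law of the graph is preserved.

Deleting an edge outside $W_t$ only lowers the multiplicities of losing labels. By induction on the rounds, it preserves the history. Adding a pair that is not risky in the current graph introduces at each endpoint, in each round, a label of multiplicity one. This label loses, either to a repeated label or, since (R2) fails, to a smaller one. So this also preserves the history. Finally, the current graph is contained in $G\cup(G^*\cap\{e_1,\ldots,e_{j-1}\})$, and being risky is monotone in the graph.
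\end{proof}

\begin{corollary}\label{cor:fresh}
For any set $S$ determined by $\cH_t$, w.v.h.p.\ every vertex $x$ has $\tO(1+p|S|)$ edges outside $W_t$ leading to $S$, and $\tO(1+pd|S|)$ edges outside $W_t$ leading to $N[S\setminus\{x\}]$. Consequently, apart from the edges used by voting neighbors of $x$, the number of edges of $W_{t+1}\setminus W_t$ at $x$ is
\[
\tO\big(1+p\max_as_t(a)+pd\,s_t(\sigma_t(x))\big).
\]
\end{corollary}

\begin{proof}
Resample all pairs, so that $\tG\subseteq W_t\cup G^*$, and reveal the edges of $G^*$ at $x$ last. For the consequence, note that a non-voting vertex with witness $x$ lies in $N[S_t(\sigma_t(x))\setminus\{x\}]$.
\end{proof}

\section{The three stages and proof of the main theorem}\label{ap:main}

Throughout, we work on the event of Lemma~\ref{lem:pseudo}.

\subsection{The first two rounds}

Let $A$ be the set of vertices $v$ lying on a short cycle that meets $[K_1]\setminus\{v\}$. Define
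\begin{gather*}
H=[K_1]\cup N([K_2]),\qquad
E=(H\cap A)\cup\big([K_1]\cap N[[K_2]]\big)\cup N\big([K_2]\cap N([K_2])\big),\\
X=[K_1]\cup A\cup N(E).
\end{gather*}
Then $[K_2]\subseteq E\subseteq H\subseteq X$.

\begin{lemma}\label{lem:sets}
A.a.s.\ the following hold.
\begin{enumerate}
\item[(a)] No edge joins $[K]$ to $[K_2]$, and no two vertices of $[K]$ have a common neighbor.
\item[(b)] $|E|\lesssim n/d^2$ and $|X|\lesssim n/d$.
\item[(c)] Every vertex outside $E$ has $\tO(1)$ neighbors in $X$.
\item[(d)] $|N^3[v]\cap E|\lesssim d$ for all $v$, and $|N^2[v]\cap E|\lesssim1$ for $v\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected numbers of violations of (a) are $\tO(K/d)$ and $O(K^2d^2/n)$. In expectation, $O(\rho j)$ short cycles meet a given set of $j$ vertices, so $\E|A|\lesssim d^3$. A vertex of $H\cap A$ requires, in addition, a second vertex of $[K_1]$ on the cycle, a vertex of $[K_2]$ on it, or an edge from it to $[K_2]$. Each option costs a factor $\tO(1/d)$. The other two parts of $E$ have expected size $\tO(n/d^2)$, and (b) follows from Markov's inequality.

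Let $A^v,E^v,X^v$ be the corresponding sets for $G-v$. We have $|A\setminus A^v|\lesssim1$, and so $|N(v)\cap A|\lesssim1$ by~\eqref{eq:last}. The definition of $E$ now gives $|E\setminus E^v|\lesssim1$, unless $v\in[K_2]\cap N([K_2])$, in which case $|E\setminus E^v|\lesssim d$. Moreover,
\begin{equation}\label{eq:Xv}
X\setminus X^v\subseteq\{v\}\cup(A\setminus A^v)\cup N(E\setminus E^v).
\end{equation}
For (c), use~\eqref{eq:last} for the neighbors in $X^v$ and the codegree bound for those in~\eqref{eq:Xv}. For (d), apply~\eqref{eq:last} with $\psi(w)=|N^2[w]\cap E^v|$, and then with $\psi(w)=|N[w]\cap E^v|$ restricted to $w>K_2$; neighborhoods are taken in $G-v$. As $E\subseteq H$, Lemma~\ref{lem:pseudo}(a) bounds these weights by $\tO(d)$ and $\tO(1)$. Their sums are $O(d^2|E|)$ and $O(d|E|)$.
\end{proof}

All labels at time $1$ are at most $K_1$, and all votes in round $2$ are for labels at most $K_2$. By the codegree bound, a vertex $a\le n/d$ has label $a$ at time $2$. Now let $z\notin[K_1]\cup A$ have center $c$. The neighbors of $z$ have distinct labels at time $1$, and only $c$ can have label $c$. If $c$ is a local minimum, then $z$ keeps its label, with witness $c$. Otherwise $z$ votes, and its witness lies in $N([K_2])$.

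Call a vertex $z$ \emph{plain} if $z>K_1$, $\sigma_1(z)>K_2$, and the following conditions hold. It has exactly one witness $w$ in round $2$, its \emph{parent}, and $\sigma_2(w)=\sigma_2(z)$. Its only $W_2$-neighbors are its center and its parent. Finally, it has one of two types.
\begin{enumerate}
\item[(A)] The parent is the center of $z$ and a local minimum, and all but $\tO(1)$ of its $W_2$-neighbors share its label at time $2$.
\item[(B)] The vertex $z$ votes in round $2$. The parent has at least two $W_2$-neighbors, and all of them share its label at time $2$.
\end{enumerate}
With the logarithmic bound in (A) fixed suitably, the set $X_0$ of non-plain vertices is determined by $\cH_2$. We claim that $H\subseteq X_0\subseteq X$.

The first inclusion is immediate. Let $z\notin X$ have center $c$. If $z$ were a round-$2$ witness of a vertex other than $c$, that vertex would not vote, as $c>K_2$, and $z$ would lie in $A$. The witness $w$ of $z$ is outside $E$. If $c$ is a local minimum, then $w=c\notin A$, so it sees no other label twice and keeps its own; Lemma~\ref{lem:sets}(c) then gives (A). Otherwise $w\notin[K_1]\cup A$, and the center of $w$ is a local minimum in $[K_2]$, which gives (B).

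In particular, only vertices of $X_0$ vote in round $3$. A vertex of $S_{t+1}(a)$ belongs to $S_t(a)$, has two neighbors in it, or is a voter adjacent to it. As $s_2(a)=O(d^2)$, Lemmas~\ref{lem:pseudo}(b) and~\ref{lem:sets} give
\begin{equation}\label{eq:s3}
s_3(a)\lesssim d^2\quad\text{for every label }a.
\end{equation}

\subsection{The voters of the fourth round}

\begin{lemma}\label{lem:voters}
A.a.s.\ every vertex has $\tO(\rho^3d)$ plain neighbors that vote in round $4$, and $\tO(1)$ of these lie in $S_3([K_3])$. Every vertex also has $\tO(1)$ plain neighbors whose label increases in round $3$.
\end{lemma}

\begin{proof}
Condition on $\cH_2$ and resample all pairs. Unless stated otherwise, labels refer to time $2$. A \emph{cherry} at $z$ consists of two $G^*$-edges from $z$ to vertices with a common label, called its \emph{leaves}. A \emph{claw} consists of three such edges. An \emph{echo} at $z$ is a $G^*$-edge from $z$ to a vertex with the same label as the center of $z$. A plain vertex that changes its label has a cherry whose leaves are witnesses, or an echo. If its label increases, it has a claw or an echo.

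If $z$ votes in round $4$, then all its round-$3$ witnesses changed their labels in round $3$. So each plain vertex $z$ counted in the lemma has a parent that changes in round $3$, or is the root of one of these configurations:
\begin{enumerate}
\item[(i)] an echo, a claw, a cherry with label at most $K_3$, a cherry with a leaf in $X_0$, or a cherry with an echo at one of its leaves;
\item[(ii)] a cherry with cherries at both leaves.
\end{enumerate}
Configuration (ii) is needed only for the first bound.

Classes have size $O(d^2)$. Hence the expected number of cherries, claws and echoes containing a given vertex is $O(\rho)$, and that of cherries and claws containing a given edge is $O(\rho/d)$. For a given root, the expected number of configurations is $\tO(1/d)$ in (i) and $O(\rho^3)$ in (ii). This includes the configurations in which two pieces share an edge, since these contribute $\tO(1/d)$. Building a configuration piece by piece also shows that, once a vertex or a nonempty set of edges is prescribed, the expected number of completions is $\tO(1)$.

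Fix $v$. By Kim--Vu, $v$ lies in $\tO(1)$ configurations. Reveal the edges of $G^*$ at $v$, and apply Kim--Vu to the configurations that avoid $v$ and are rooted at one of its $O(d)$ neighbors in $W_2\cup G^*$. There are $\tO(1)$ of kind (i) and $\tO(\rho^3d)$ of kind (ii).

It remains to count the plain neighbors of $v$ whose parent changes. A parent sees each label other than its own $\tO(1)$ times, so it can change only if it has $\tO(1)$ plain children. This handles the children of $v$. There are $\tO(n/d)$ parents, so the vertices in question lie in a set of size $\tO(n/d)$ determined by $\cH_2$. This handles the $G^*$-neighbors of $v$. The remaining vertices have type (B) and center $v$. Their parents see their own label at least three times, and so need a claw in order to change. Each parent other than $v$ has $\tO(1)$ children in the basin of $v$, and has $O(\rho^2/d)$ claws in expectation. Kim--Vu again gives the bound $\tO(1)$.
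\end{proof}

\begin{lemma}\label{lem:restrict}
A.a.s.\ $|S_3([K])\setminus X|=\Omega(Kd^2)$, and every vertex outside $[K_1]\cup E$ has a neighbor whose label is at most $K_3$ at both times $2$ and $3$.
\end{lemma}

\begin{proof}
Reveal the edges at $[K_1]$. The graph induced on $[n/d]$ has average degree $1+o(1)$, so a.a.s.\ it has $\Omega(n/d)$ isolated edges. Each contains one local minimum and one other vertex. Hence the set $U$ of vertices above $K_1$ whose center is not a local minimum has size $\Omega(n)$. For $j\in\{K,K_3\}$, let $U_j$ consist of the vertices of $U$ adjacent to $N([j])\setminus[K_1]$. W.v.h.p.\ $|U_j|=\Omega(jd^2)$, and the vertices of $U_j\setminus X$ have labels at most $j$ at time $2$.

By Lemmas~\ref{lem:sets} and~\ref{lem:voters}, only $\tO(Kd)$ vertices of $U_K$ lie in $X$ or increase their label in round $3$. This proves the first claim. Revealing last the remaining edges at a vertex $v>K_1$ shows that it has $\Omega(d^\eta)$ neighbors in $U_{K_3}$. If $v\notin E$, only $\tO(1)$ of them lie in $X$ or increase their label.
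\end{proof}

Let $I=X_0\cup S_3([K_3])$, and call the vertices outside $I$ \emph{regular}. The set $I$ is determined by $\cH_3$, and $|I|\lesssim nd^{\eta-1}$. A.a.s.\ the history $\cH_4$ has the following properties.
\begin{enumerate}
\item[(F1)] For every label $a$, we have $s_4(a)\lesssim s$ and $|S_4(a)\cap I|\lesssim d^2$. If $a>K_3$, then $s_4(a)\lesssim d^2$.
\item[(F2)] Plain vertices have $W_3$-degree $\tO(1)$, and regular vertices have $W_4$-degree $\tO(1)$.
\item[(F3)] For $i\le3$, condition (R2) holds for no pair of regular vertices.
\item[(F4)] There are $\Omega(n)$ vertices of $W_4$-degree one.
\end{enumerate}
Indeed, by Lemma~\ref{lem:restrict}, only vertices of $[K_1]\cup E$ can vote for a label above $K_3$ in rounds $3$ and $4$. This gives (F3). Property (F1) follows in the same way as~\eqref{eq:s3}, now also using Lemma~\ref{lem:voters}. Property (F2) follows from Corollary~\ref{cor:fresh} and Lemma~\ref{lem:sets}(c). For (F4), the isolated edges in the last proof yield $\Omega(n)$ vertices of type (A). Rounds $3$ and $4$ add $\tO(\rho^3n)$ witness edges through votes and, by resampling, $\tO(\rho n)$ others in expectation.

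Let $\Lambda=S_4([K])$, and let $\Lambda_0$ be the set of regular vertices of type (A) that vote for a top label in round $4$.

\begin{lemma}\label{lem:lower}
A.a.s.\ $|\Lambda_0|\gtrsim Ks$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Creating unsupported vertices.}
Condition on $\cH_2$ and resample all pairs. Let $U_A$ be the set of vertices of type (A) whose parent has at least $d/4$ plain children; such parents keep their labels in round $3$. Let $U_B$ be the set of vertices of type (B) whose center has a label above $K_2$ at time $2$. Considering again the isolated edges on $[n/d]$, we see that both sets have size $\Omega(n)$. The labels on $U_B$ are at most $K_2$ and their classes have size $O(d^2)$. Hence $\gtrsim n/d^2$ labels above $K_3$ are each carried by $\gtrsim d^2$ vertices of $U_B$.

A \emph{trap} consists of a cherry at a root $z\in U_A$, with leaves $x,y$, together with cherries at $x$ and $y$. We require all six leaves to lie in $U_B$, and the labels $b,b',b''$ of the three cherries to satisfy $K_3<b'<b''<b$. By Kim--Vu, there are $\gtrsim\rho^3n$ traps, and each vertex lies in $\tO(1)$ of them.

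Discard a trap if one of its edges is rejected, or if its root is the witness of a vote in round $3$. A rejected edge between plain vertices lies on a short cycle of $G\cup G^*$ that meets $[K_1]$, so a.a.s.\ this removes $\tO(n/d)$ traps. Also discard a trap if one of $z,x,y$ has a further $G^*$-edge to a vertex whose label it sees twice, or if $z$ has a further $G^*$-edge into $N[S_2(\sigma_2(z))\setminus\{z\}]$. Here neighborhoods are taken in $W_2\cup G^*$. Given the trap, these events have probability $\tO(\rho)$, so a.a.s.\ they remove $\tO(\rho^4n)$ traps.

In each remaining trap, $z,x,y$ take the labels $b,b',b''$ in round $3$, and the $W_3$-neighbors of $z$ are $x$, $y$ and its parent. Let $Z_0$ be the set of regular vertices of type (A) whose closed $W_3$-neighborhood consists of four vertices with distinct labels at time $3$. We have shown that a.a.s.\ $|Z_0|\gtrsim\rho^3n$.

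\smallskip\noindent
\textbf{Step 2: Their votes.}
Condition on $\cH_3$ and resample all pairs again. Let $P=S_3([K])\setminus X_0$. There are $(1+o(1))p|Z_0||P|\gtrsim Ks$ edges $zw$ of $G^*$ with $z\in Z_0$ and $w\in P$, and $\tO(1)$ of them at each $z$. For such pairs (R2) fails. For each $w$, only $\tO(d^3)$ vertices $z$ satisfy (R1) in $G\cup G^*$ or see the label $\sigma_3(w)$ on another vertex. This is a polynomially small fraction of $Z_0$, and these conditions do not depend on the pair $zw$ itself. The probability that $z$ sees some other label twice at time $3$ is $\tO(\rho)$. By Markov's inequality, a.a.s.\ most of the edges $zw$ are accepted and have a voting endpoint $z$. Each such $z$ lies in $\Lambda_0$.
\end{proof}

\subsection{Comparing the top classes after four rounds}

For $2\le m\le K$, let $M=N^2[\{1,m\}]$. Let $C$ be the set of vertices outside $N[\{1,m\}]$ with at least two neighbors in $M$. Let $P$ be the set of vertices of $M$ that lie in $N[[K]]$, have two neighbors in $N([K])$, or have a neighbor in $N(\{1,m\})\cap[K_1]$. Note that $M\subseteq N[P]$. The next lemma bounds the interactions between top labels.

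\begin{lemma}\label{lem:ties}
A.a.s.\ the following hold for all $2\le m\le K$ and $a\le m$, where $\cL=[m]\setminus\{a\}$.
\begin{enumerate}
\item[(a)] $|P|\lesssim d$ and $|C|\lesssim\rho d^2$. Each vertex of $M$ has $\tO(1)$ neighbors in $C$, and conversely. At most $\tO(d+m\rho d)$ vertices of $C\setminus N[P]$ have three neighbors in $N^2[[m]]$.
\item[(b)] At most $\tO(d+m\rho d)$ vertices of $N^3[\cL]$ lie in $N^2[a]\cup(N^3[a]\cap X)$.
\item[(c)] $|N(S_3(a))\cap N[S_3(\cL)]|\lesssim d^2+m\rho d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Explore the graph breadth first and use Chernoff's bound. Given the edges at $[K]$, the set $P$ has expected size $\tO(d+K\rho)$, and in expectation $O(\rho)$ vertices other than $1,m$ have two neighbors in $N(\{1,m\})$. Given the edges at $N[\{1,m\}]$, we have $|M|=O(d^2)$ and $|N(M)|=O(d^3)$. Thus $C$ has expected size $O(\rho d^2)$, and the unexposed edges contribute $O(\rho)$ in expectation to each of the degrees in the statement. Finally, expose the edges at $N[[m]]$. A vertex of $C\setminus N[P]$ needs two unexposed edges into $M$. To be counted in the last claim, it must also lie in $N^2[[m]]$ or have a third unexposed edge into this set. The expected number of such vertices is $O(m\rho^2d)$.

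(b) We reveal $a$ last, and take the neighborhoods in the definitions of $Q$ and $\psi$ in $G-a$. By Lemma~\ref{lem:sets}(a), deleting $a$ removes only $a$ from $N^3[\cL]$ and does not change $N^2[\cL]$. By~\eqref{eq:Xv}, $|X\setminus X^a|\lesssim d$. Put $Q=N^3[\cL]$, so that $|Q|\lesssim md^3$ and $|Q\cap X|\lesssim md^2$. For $w>K_2$ let
\[
\psi(w)=\big|Q\cap\big(N[w]\cup(N^2[w]\cap X^a)\big)\big|.
\]
Since $N[w]$ contains $\tO(1)$ vertices of $E$, we have $|N^2[w]\cap X|\lesssim d$ and hence $\psi(w)\lesssim d$. Also, $\sum_w\psi(w)\lesssim d|Q|+d^2|Q\cap X|\lesssim md^4$. Now apply~\eqref{eq:last}.

(c) By (F2) and Corollary~\ref{cor:fresh}, each vertex of $S_3(a)\setminus X$ has $\tO(1+m\rho)$ neighbors in $N[S_3(\cL)]$. It remains to consider the neighbors of $N^3[a]\cap X$. The set $S_3(b)$ is contained in the union $T(b)$ of $N^2[b]$, of $N^3[b]\cap X$, and of the set of vertices with two neighbors in $N^2[b]$. We have $|T(b)|\lesssim d^2$, and deleting $a$ removes $\tO(d)$ vertices from $\bigcup_{b\in\cL}T(b)$; these have $\tO(d^2)$ neighbors. Working in $G-a$, put $Q=N[\bigcup_{b\in\cL}T(b)]$ and, for $w>K_2$, put $\psi(w)=|Q\cap N(N^2[w]\cap X^a)|\lesssim d^2$. By Lemma~\ref{lem:sets}(c), there are $\tO(|Q|+d|E|)$ edges between $Q$ and $X$. Hence $\sum_w\psi(w)\lesssim d^2(md^3+n/d)$, and~\eqref{eq:last} completes the proof.
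\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Call a graph \emph{good} if it has all the a.a.s.\ properties established so far. Fix $2\le m\le K$ and keep the notation above.

\smallskip\noindent
\textbf{Step 1: Independent coins.}
Let $Y$ be the set of vertices outside $N[[K]]$ that have a center in $[K_1]$, vote in round $2$, and have exactly one neighbor in $N([K])$, this neighbor being in $B_1\cup B_m$. Moving the edge to that neighbor to another vertex of $B_1\cup B_m$ changes neither $\sigma_1$ nor any of the sets $Y,M,C,P,N[P]$. Condition on $Y$ and on all other edges. The endpoints of the movable edges are then independent and uniform in $B_1\cup B_m$. So the \emph{coins} $\sigma_2(y)$, $y\in Y$, are independent and equal $a\in\{1,m\}$ with probability $\beta_a/(\beta_1+\beta_m)$.

We may assume that some good graph is compatible with the conditioning. Fix one, call it $G'$, and mark its objects with primes. The labelings $\sigma_2$ and $\sigma_2'$ agree outside $Y\cup B_1\cup B_m$, and $S_2(\{1,m\})\subseteq Y\cup P$. We refer to labels other than $1$ and $m$ as \emph{third} labels.

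\smallskip\noindent
\textbf{Step 2: The third round.}
Let $D_1$ be the set of vertices $v\notin C\cup P$ such that $\sigma_3'(v)\in\{1,m\}$ and $N[v]$ contains a vertex $y(v)$ of $Y$; this vertex is unique. Let $D_2=C\setminus N[P]$ and $D=D_1\cup D_2$, so that $|D|\lesssim d^2$. For $a\in\{1,m\}$ we define a set $D(a)$ from the coins. It contains $v\in D_1$ if the coin of $y(v)$ is $a$. It contains $v\in D_2$ if, at time $2$, the label $a$ occurs in $N[v]$ at least as often as every third label and more often than the other label of the pair.

Suppose that $G$ is good. Let $\Err$ consist of $P$, of $N[P]\cap(C\cup X\cup X')$, and of those vertices at which, in round $3$, a label of $\{1,m\}$ is tied for first place with another label of $[m]$. Lemmas~\ref{lem:sets} and~\ref{lem:ties}(a) bound the first two parts by $\tO(d)$. Any other vertex of $\Err$ belongs to $Y$, or votes, or lies in $D_2$ and has three neighbors in $N^2[[m]]$. By Lemma~\ref{lem:ties}(a) and (b), $|\Err|\lesssim d+m\rho d$. We claim that
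\begin{equation}\label{eq:claim3}
S_3(a)\setminus\Err=D(a)\setminus\Err\quad(a\in\{1,m\}),\qquad \sigma_3=\sigma_3'\ \text{ outside }D\cup\Err.
\end{equation}
On $D_2$ this holds by definition. A vertex $v\notin D_2\cup\Err$ has at most one neighbor in $M$. If $v\in N[P]$, then $v\notin X\cup X'$, so $v$ does not vote in round $3$; if moreover $v\in M$, its neighbor in $M$ keeps its label in round $2$ in both graphs. Thus $v$ sees the same third labels in $G$ and $G'$. It sees at most one label of $\{1,m\}$, with the same multiplicity in both graphs, namely two if $v\in Y$ and at most one otherwise. Hence $v$ adopts this label in both graphs, or it adopts the same third label in both. In the first case $v\in Y$ or $v$ votes, so $v\in D_1$. This proves~\eqref{eq:claim3}.

\smallskip\noindent
\textbf{Step 3: The fourth round.}
Let $Z$ be the set of $z\notin M$ such that $\sigma_3'$ is injective on $N[z]\setminus D$. This set does not depend on the coins. For $i\in\{1,2\}$ put
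\[
F_i(a)=\sum_{x\in D_i\cap D(a)}|N(x)\cap Z|.
\]
Call $z$ \emph{exceptional} if it lies in $M\cup D\cup N[\Err]$, has two neighbors in $D$, or is counted in Lemma~\ref{lem:ties}(c) for $a=1$ or $a=m$. There are $\tO(\Delta)$ exceptional vertices, where $\Delta=d^2+m\rho d^2$. By Lemma~\ref{lem:pseudo}(c), they send $\tO(\Delta)$ edges to $D$. By~\eqref{eq:claim3}, any other vertex belongs to $S_4(a)$ if and only if it lies in $Z$ and has a neighbor in $D(a)$, and in that case it votes. Using also Lemmas~\ref{lem:sets} and~\ref{lem:voters}, we obtain for good $G$ that
\begin{equation}\label{eq:F}
s_4(a)=F_1(a)+F_2(a)+\tO(\Delta),\qquad F_2(a)\lesssim|C|\rho^3d+\Delta\lesssim\rho s+\Delta.
\end{equation}

There are $O(d^2)$ coins. Since $D_1\setminus Y\subseteq X'$, each coin affects $\tO(1)$ vertices of $D$, except for the $\tO(1)$ coins in $E'$, which affect $O(d)$. By McDiarmid's inequality, w.v.h.p.\ $F_i(a)=\E F_i(a)+\tO(d^2)$. We have $\E F_1(m)=(\beta_m/\beta_1)\E F_1(1)$. The rule on $D_2$ is symmetric in the two labels and involves $\tO(1)$ coins per vertex, so $\E F_2(m)=(1+\tO(d^{-1/2}))\E F_2(1)$. Together with~\eqref{eq:F} and~\eqref{eq:u}, this yields
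\[
\Big|s_4(m)-\frac{\beta_m}{\beta_1}s_4(1)\Big|\lesssim\Delta+d^{-1/2}\rho s\lesssim d^{-1/16}\eps_ms.
\]
A union bound gives this for all $m\le K$. Finally, (F1) and Lemma~\ref{lem:lower} show that $|\Lambda|\approx Ks$, and hence $s_4(m)\approx s$ for all $m\le K$.
\end{proof}

\subsection{The fifth round}

Define
\[
k=2\Big(\frac{\beta_1}{pd\,s_4(1)}\Big)^2\approx\rho^{-8},\qquad \zeta_m=\frac{2\beta_m}{d}-\frac mk.
\]
We will see that $s_5(m)$ is essentially proportional to $e^{\zeta_m}$.

\begin{lemma}\label{lem:gap}
A.a.s.\ the largest of $\zeta_1,\ldots,\zeta_{K_0}$ exceeds all the others by at least $d^{-1/2-\eta}$.
\end{lemma}

\begin{proof}
We first replace $k$ by a quantity that is independent of the $\beta_m$. Condition on the sets $B_1,\ldots,B_{K_0}$ being disjoint, on their union $B$, and on all edges other than those between $[K_0]$ and $B$. The vertices of $B$ are assigned to $[K_0]$ independently and uniformly. Let $G'$ be obtained from a second, independent assignment.

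At time $2$, a vertex has the same label in $G$ and $G'$, or a label in $[K_0]$ in both, unless it has two neighbors in $N[[K_0]]$. By Lemma~\ref{lem:pseudo}(b), there are $\tO(K_0d)$ such vertices. By~\eqref{eq:s3}, the two labelings differ at $\tO(K_0d^2)$ vertices at time $3$, and hence at $\tO(K_0d^3)=\tO(d^{3u-1/2}|\Lambda|)$ vertices at time $4$. Proposition~\ref{prop:four} gives $k=(2+O(d^{-1/20}))(K/(p|\Lambda|))^2$. So a.a.s.\ the value $k'$ computed in $G'$ equals $(1+O(d^{-1/20}))k$.

Given $G'$, the vector $(\beta_m)_{m\le K_0}$ is multinomial. Adding or removing $\tO(\sqrt{|B|})$ trials couples it, up to errors $\tO(\sqrt{d/K_0})$, with independent Poisson variables $\widehat\beta_m$ of mean $\mu=|B|/K_0$. Thus $\widehat\zeta_m=2\widehat\beta_m/d-m/k'$ differs from $\zeta_m$ by $o(d^{-1/2-\eta})$ for all $m\le K_0$.

Let $r=\lceil d^{1/2-\eta}\rceil$. For $|x-\mu|\le\sqrt d\log n$ we have $\Prob(\widehat\beta_m=x+r)=(1+o(1))\Prob(\widehat\beta_m=x)$. Therefore
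\[
\Prob\big(\widehat\zeta_m\text{ exceeds all others by at least }2r/d\big)\ge(1-o(1))\,\Prob\big(\widehat\zeta_m\text{ is maximal}\big)-n^{-2}.
\]
The events on the left are disjoint, and summing over $m$ completes the proof.
\end{proof}

Let $J$ consist of $[K_1]$, of $S_3([K])$, and of the vertices that vote for a label above $K_3$ in round $3$ or $4$. This set is determined by $\cH_4$. By Lemma~\ref{lem:restrict}, $J\subseteq I$ and $|J\setminus[K_1]|\lesssim Kd^2$.

Two vertices \emph{conflict} before time $t$ if they had the same label at some time $i<t$. By~\eqref{eq:s3}, when $t=4$ each vertex conflicts with $\tO(d^2)$ others and satisfies (R1) in $G\cup G^*$ with $\tO(d^3)$ others. The lists below are divided into \emph{blocks} of pairs with a common endpoint $v$. A rejected edge $vw$ was already risky at the start of its block, or $w$ conflicts with another $G^*$-neighbor of $v$ in the block.

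\begin{lemma}\label{lem:double}
Given $\cH_4$, w.v.h.p.\ every vertex outside $J$ has two neighbors with the same top label at time $4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lower} and (F1), there are $\gtrsim K$ top labels $b$ with $|S_4(b)\cap\Lambda_0|\gtrsim s$. Fix $v\notin J$ and resample the pairs from $v$ to these sets, with one block for each label. The definitions of $J$ and $\Lambda_0$ exclude (R2). Hence, in all but $\tO(d^3/s)=\tO(\rho^{-3})$ blocks, at most half of the pairs are risky at the start. In such a block, with conditional probability $\gtrsim\rho^8$, there are exactly two $G^*$-edges and both are accepted. The lemma follows because $K\rho^8=d^\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
\textbf{Step 1: Passing to independent counts.}
Condition on $\cH_4$ and fix $m\le K$. Resample the pairs between $\Lambda$ and its complement. Use one block $(v,b)$ for the pairs from $v\notin\Lambda$ to $S_4(b)$, and put the blocks with $b=m$ last. Let $Y_{v,b}$ and $h_{v,b}$ be the numbers of edges of $G^*$ and $W_4$ in the block, and let $r_{v,b}$ be the number of its pairs that are risky at its start. By (F1)--(F3) and Lemma~\ref{lem:pseudo}(b), for each $b$,
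\begin{equation}\label{eq:h}
|\{v:h_{v,b}\ge2\}|\lesssim s,\qquad \sum_vh_{v,b}\lesssim d^3,\qquad p\sum_vr_{v,b}\lesssim p\,(s\,nd^{\eta-1}+d^2n)\lesssim d^3.
\end{equation}

Call a block \emph{bad} if it contains at least two edges of $W_4\cup G^*$ and its number of $\tG$-edges is not $Y_{v,b}$. If $h_{v,b}\le1$, this has conditional probability
\[
\tO\big(\rho^4(h_{v,b}+p\,r_{v,b})+p^2sd^2\big),
\]
where the last term accounts for conflicts. So w.v.h.p.\ each label has $\tO(s)$ bad blocks. Among the $\tO(Ks)$ vertices with a bad block of a label other than $m$, only $\tO(Ks\rho^8)=\tO(d^\eta s)$ have $Y_{v,m}\ge2$. By Lemma~\ref{lem:double}, all voters of round $5$ lie in $J$, and $|J\cap N[S_4(m)]|\lesssim s+Kd^2$. Since $u>1/11$, all these quantities are $\tO(Kd^2)$.

The first two bounds in~\eqref{eq:h} remain true when $v$ ranges over all vertices outside $S_4(m)$. Resampling all pairs therefore shows that, for any set $Q$ determined by $\cH_4$, w.v.h.p.
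\begin{equation}\label{eq:spread}
|S_5(m)\cap Q|\lesssim\rho^8|Q|+Kd^2.
\end{equation}
In particular, $|S_5(m)\cap\Lambda|\lesssim Kd^2$.

For $v\notin\Lambda$, let $\theta_v$ be the largest multiplicity of a non-top label in $N[v]$ at time $4$. It is unaffected by resampling the blocks. A non-voter with no bad block adopts $m$ exactly when $Y_{v,m}\ge\max\{2,\theta_v\}$, $Y_{v,m}>Y_{v,b}$ for $b<m$, and $Y_{v,m}\ge Y_{v,b}$ for $m<b\le K$. These events are independent for different $v$. So w.v.h.p.
\begin{equation}\label{eq:s5}
s_5(m)=\sum_{v\notin\Lambda}\ \sum_{j\ge\max\{2,\theta_v\}}\Prob(Y_m=j)\prod_{b<m}\Prob(Y_b<j)\prod_{m<b\le K}\Prob(Y_b\le j)+\tO(Kd^2),
\end{equation}
where $Y_b\sim\Bin(s_4(b),p)$.

\smallskip\noindent
\textbf{Step 2: Evaluating the sum.}
A.a.s.\ $\theta_v\le2$ for $\Omega(n)$ vertices. Indeed, by Lemma~\ref{lem:pseudo}(b), the number of vertices that see a label of $[K_3]$ three times is $\tO(K_3(s+n\rho^{12}))$, which is $o(n)$ since $u>1/11$. By (F1) and resampling, a vertex as in (F4) sees a label above $K_3$ three times with probability $\tO(\rho)$.

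Proposition~\ref{prop:four} gives $\E Y_b=\sqrt{2/k}\,(\beta_b/d)(1+\tO(d^{-1/16}\eps_b))$. It follows that $\prod_b\Prob(Y_b\le2)=1-o(1)$ and
\[
\frac{\Prob(Y_b\le1)}{\Prob(Y_b\le2)}=1-\frac{1+O(d^{-1/17})}{k}.
\]
Hence the terms with $j=2$ in~\eqref{eq:s5} sum to $\Psi\exp(\zeta_m+O(d^{-1/20}\eps_m))$, where $\Psi=\Theta(n/k)$ does not depend on $m$. The terms with $j\ge3$ sum to $\tO(n\rho^{12})$. Those with $j>\log n$ are negligible, and each of the others is within a factor $1+\tO(\eps_m)$ of the corresponding term for the label $1$ whenever $\eps_m\le d^{-\eta}$. For larger $\eps_m$ the bound $\tO(n\rho^{12})$ is already sufficient for what follows. Moreover, $Kd^2/\Psi\lesssim d^{15u-2+\eta}\le d^{-1/2-3/32+\eta}$. Therefore, for some $T=\tO(\rho^4\Psi)$ that does not depend on $m$,
\[
s_5(m)=T+\Psi e^{\zeta_m}+O(d^{-1/20}\eps_m\Psi)\qquad(m\le K).
\]
Let $\ell$ be the maximizer in Lemma~\ref{lem:gap}. Since $\zeta_m=2-m/k+\tO(d^{-1/2})$, the claims follow for all top labels.

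Finally, by Lemma~\ref{lem:double}, a vertex outside $J$ adopts a non-top label $a$ only if it sees $a$ at least three times. By Lemma~\ref{lem:pseudo}(b), $s_5(a)\lesssim Kd^2+n\rho^{12}$, so $\delta_a\ge1/2$.
\end{proof}

\subsection{The sixth and seventh rounds}

Condition on $\cH_5$, which determines $\ell$. Since $J\subseteq I$, property (F3) now holds for $i\le4$. Set
\begin{gather*}
\lambda=p\,s_5(\ell)\approx\rho^8d,\qquad \kappa=\rho^{-8}/\sqrt\lambda\approx d^{12u-1/2},\qquad q=d^{4\eta}/\kappa,\\
x^*=\lambda+\sqrt{2\lambda\log(\kappa d^{-3\eta})},\qquad c=\tfrac12\min\{11u-1,\ 3/2-16u\},\qquad \Gamma=d^{-c}\rho^4n/\kappa.
\end{gather*}
The quantity $\Gamma$ is the error we can afford at time $6$. It satisfies $\Gamma\gtrsim d^cn/d$, and in particular $|I|=o(\Gamma)$. For $Y\sim\Bin(r,p)$, the de Moivre--Laplace estimates give
\begin{align}
&\Prob(Y\ge x)\le q\ \text{ and }\ \Prob(Y=x)\le q/\sqrt\lambda &&\text{if } rp\le\lambda\text{ and }x\ge x^*-2\sqrt\lambda,\label{eq:up}\\
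&\Prob(Y\ge x^*+\sqrt\lambda)\ge d^{2\eta}/\kappa &&\text{if } rp\ge\lambda-\sqrt\lambda.\label{eq:low}
\end{align}
We also note that
\begin{equation}\label{eq:known}
\text{a regular vertex $v\notin S_4(b)$ has $\tO(1)$ edges of $W_5$ into $S_5(b)$.}
\end{equation}
Indeed, by (F2) and Corollary~\ref{cor:fresh}, all but $\tO(1)$ of its $W_5$-neighbors have $v$ as a witness in round $5$, and these carry the label $\sigma_4(v)$ at time $5$.

\begin{lemma}\label{lem:six}
W.v.h.p.\ every regular vertex sees at least three labels at least $x^*$ times each at time $5$, and each top label is seen that often by $O(nq)$ vertices. Moreover, a.a.s.,
\begin{equation}\label{eq:overlap}
|S_5(a)\cap S_6(b)|\le\Gamma\qquad\text{for all $a\le K$ and all labels $b$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix a regular vertex $v$ and resample the pairs from $v$ to $S_5(b)$ for $b\le\kappa d^{-\eta}$, with one block for each label. These labels have $\delta_b=o(\lambda^{-1/2})$. At most $|I|+\tO(ds)=\tO(\rho^4n)$ pairs at $v$ are risky. So the number of blocks that start with more than a fraction $\frac12\lambda^{-1/2}$ of risky pairs is $\tO(\rho^{-4}\sqrt\lambda)=\tO(\sqrt d)=o(\kappa d^{-\eta})$. Each $G^*$-neighbor of $v$ in a block conflicts with an earlier one with conditional probability $\tO(\rho^4)$. As $\rho^4\lambda=o(1)$, w.v.h.p.\ conflicts cause $\tO(1)$ rejections per block. The first claim now follows from~\eqref{eq:low}.

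Next resample all pairs. By~\eqref{eq:known}, a vertex outside $I\cup S_4(b)$ sees a top label $b$ at least $x^*$ times only if it has at least $x^*-\sqrt\lambda$ edges of $G^*$ into $S_5(b)$. By~\eqref{eq:up}, this has probability at most $q$. These events are independent outside $S_5(b)$, which proves the second claim.

The number of such vertices in $S_5(a)$ has mean at most $q\,s_5(\ell)\le n/d$. By Efron--Stein its variance is $O(\lambda s_5(\ell))$, so it exceeds $2n/d$ with probability $O(d^{-2})=o(K^{-2})$. Together with the first claim, this gives~\eqref{eq:overlap} for $b\le K$. For $b>K$, Corollary~\ref{cor:elim} gives $s_6(b)\lesssim n/d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seven}]
Fix a top label $m\neq\ell$, and call the labels other than $\ell$ and $m$ third labels. Put
\[
M=S_5(\{\ell,m\}),\qquad V'=[n]\setminus\big(M\cup I\cup S_4(\{\ell,m\})\big).
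\]
Resample the pairs between $V'$ and $M$, with one block for each $v\in V'$. We condition throughout on all pairs outside this list.

\smallskip\noindent
\textbf{Step 1: An independent labeling.}
For $v\in V'$, the third labels in $N[v]$ at time $5$ are fixed. Let $c_v$ be the winner among them. For $a\in\{\ell,m\}$, let $\vartheta_a$ be the least multiplicity with which $a$ beats $c_v$, and let $Y_a$ be the number of $G^*$-edges from $v$ to $S_5(a)$. By Lemma~\ref{lem:six}, $\vartheta_a\ge x^*$. Put $\vartheta_m'=\max\{\vartheta_\ell,\vartheta_m\}$ and define
\[
\tau(v)=\begin{cases}
\ell&\text{if }Y_\ell\ge\vartheta_\ell\text{ and }Y_m<\vartheta_m',\\
m&\text{if }Y_m\ge\vartheta_m'\text{ and }Y_\ell<\vartheta_\ell,\\
c_v&\text{otherwise.}
\end{cases}
\]
The labels $\tau(v)$ are independent. For $\lambda+\sqrt\lambda\le x\le r\le s_5(\ell)$,
\[
\frac{\Prob(\Bin(r-1,p)=x)}{\Prob(\Bin(r,p)=x)}=\frac{1-x/r}{1-p}\le\exp\big(-\sqrt\lambda/s_5(\ell)\big).
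\]
Applying this $s_5(\ell)-s_5(m)$ times yields
\begin{equation}\label{eq:odds}
\Prob(\tau(v)=m)\le e^{-\delta_m\sqrt\lambda}\,\Prob(\tau(v)=\ell).
\end{equation}

\smallskip\noindent
\textbf{Step 2: Comparison with the sixth round.}
We claim that, w.v.h.p., $\sigma_6(v)=\tau(v)$ in $\tG$ for all but $\Gamma$ vertices of $V'$. Let $h_v=\tO(1)$ be the number of $W_5$-edges in the block of $v$. Let $r_v$ be the number of its pairs that are risky at its start, and let $Z_v$ be the number of $G^*$-edges among those pairs.

We bound $\sum_v(h_v+p\,r_v)$ by summing over $w\in M$, using~\eqref{eq:spread}, (F1)--(F3) and Corollary~\ref{cor:fresh}. There are $\tO(Kd^2)$ vertices $w\in M\cap I$, and each contributes $O(d)$. There are $\tO(d^\eta\rho^3s_5(\ell))$ regular vertices $w\in M\cap S_4([K_3])$, and each contributes $\tO(\rho^4d)$. Every other $w$ has $\tO(d^{1+\eta}\rho^3)$ neighbors in $S_4([K_3])$ in $G\cup G^*$, and so contributes $\tO(d^{1+\eta}\rho^7)$. Since $d\,s_5(\ell)=\lambda n$, we obtain
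\begin{equation}\label{eq:sum}
\sum_{v\in V'}(h_v+p\,r_v)\lesssim\lambda n\Big(\frac{Kd^2}{s_5(\ell)}+d^\eta\rho^7\Big)\lesssim\lambda n\,d^{-1/2-3/32+\eta}.
\end{equation}
Similarly, $M$ contains $\tO(d^\eta\rho^3s\,s_5(\ell))$ conflicting pairs.

If $\sigma_6(v)\ne\tau(v)$, one of the following events occurs. We bound their conditional probabilities by~\eqref{eq:up}.
\begin{enumerate}
\item Two $G^*$-neighbors of $v$ in $M$ conflict, and $\max\{Y_\ell,Y_m\}\ge x^*-h_v$. A union bound over the conflicting pairs gives probability $\tO(d^\eta\rho^7\lambda q)$.
\item Both $Y_\ell$ and $Y_m$ are at least $x^*-h_v$. This has probability at most $q^2$.
\item For some $a\in\{\ell,m\}$ we have $Y_a+h_v\ge\vartheta_a$, but fewer than $\vartheta_a$ of the $G^*$-edges to $S_5(a)$ are initially non-risky. Given the risky $G^*$-edges, this confines the number of non-risky ones to at most $h_v+Z_v$ values. So the case $Z_v\le\sqrt\lambda$ contributes $O((h_v+p\,r_v)q/\sqrt\lambda)$. The other case contributes at most $\lambda^{-1/2}\sum_a\E[Z_v;\,Y_a\ge x^*-h_v]\le2p\,r_vq/\sqrt\lambda$.
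\item We have $c_v<\ell$ and $Y_m=\vartheta_m$. This has probability at most $q/\sqrt\lambda$, and by Lemma~\ref{lem:six} it concerns $O(K_0nq)$ vertices.
\end{enumerate}
Sum these bounds over $v$, use~\eqref{eq:sum}, and divide by $\rho^4n/\kappa$. Up to factors $d^{O(\eta)}$, the four results are at most
\[
d^{1-11u},\qquad d^{1/2-8u},\qquad d^{-3/32},\qquad \lambda^{-1/2}.
\]
Each is at most $d^{-2c}$, so the adapted Chernoff bound proves the claim.

For every label $b$, let $\Err_b$ be the symmetric difference of $S_6(b)$ and $\tau^{-1}(b)$. Provided that~\eqref{eq:overlap} holds, the claim gives
\begin{equation}\label{eq:err}
|\Err_b|=O(\Gamma)\quad\text{for all }b,\qquad \sum_b|\Err_b|=O(s_5(\ell)).
\end{equation}
By~\eqref{eq:odds} and Chernoff's bound, w.v.h.p.\ \eqref{eq:overlap} implies $s_6(m)\le e^{-\delta_m\sqrt\lambda}s_6(\ell)+O(\Gamma)$. So a.a.s.\ this inequality holds for all top labels $m\ne\ell$.

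By Proposition~\ref{prop:five} and Corollary~\ref{cor:elim}, the first $\tO(\kappa)$ labels occupy at least half of the graph at time $6$. Therefore
\begin{equation}\label{eq:s6}
s_6(\ell)\gtrsim n/\kappa,\qquad 1-s_6(b)/s_6(\ell)\gtrsim\min\{1,b/\kappa\}\quad\text{for all }b>K_0.
\end{equation}
A second application of Corollary~\ref{cor:elim} shows that the first $\tO(\kappa^{3/2}d^{-1/2})$ labels occupy at least half of the graph at time $7$, and that non-top labels are negligible. Explicitly,
\begin{equation}\label{eq:s7}
\max_bs_7(b)\gtrsim nd^{5/4-18u},\qquad s_7(b)\lesssim n/d\quad\text{for }b>K.
\end{equation}

\smallskip\noindent
\textbf{Step 3: The seventh round.}
Return to the resampling for the fixed label $m$. We show that, w.v.h.p., \eqref{eq:overlap} and~\eqref{eq:s6} imply
\begin{equation}\label{eq:final}
s_7(m)\le(1-d^{3/4-10u-4\eta})\,s_7(\ell)+\tO(s_5(\ell)).
\end{equation}
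Condition also on the set $U=\tau^{-1}(\{\ell,m\})$, and put $\mu=p|U|$. By~\eqref{eq:err} and~\eqref{eq:s6}, we may assume that $\mu\gtrsim d/\kappa$. The labels $\tau(x)$ are now fixed outside $U$. On $U$ they are independent and, by~\eqref{eq:odds}, equal to $\ell$ with probability at least $1/2+\gamma$, where $\gamma=d^{-3\eta}\rho^4$.

For $v\notin M$, the edges from $v$ to $V'$ are fixed. Let $n_v=|N[v]\cap U|$, and let $L_v$ be the number of these vertices with $\tau$-label $\ell$. Let $y_v$ be the maximum of $n_v/2$ and the multiplicities of the third $\tau$-labels in $N[v]\cap V'$. Apply Lemma~\ref{lem:pseudo}(d) to $U$ and to each set $\Err_b$. By~\eqref{eq:err}, all but $\tO(s_5(\ell))$ vertices $v$ lie outside $M$, satisfy $\mu/2\le n_v\le2\mu$, and have $|N[v]\cap\Err_b|\le h$ for every $b$, where $h=O(p\Gamma)=o(\gamma\mu)$. Such a vertex adopts $\ell$ if $L_v>y_v+2h$, and it adopts $m$ only if $n_v-L_v\ge y_v-2h$.

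Since $\gamma\mu$ is a positive power of $n$, we can couple $L_v$ with $R\sim\Bin(n_v,1/2)$ so that w.v.h.p.\ $L_v\ge R+\gamma n_v/2$. Hence, up to additive errors $n^{-\omega(1)}$,
\[
\Prob(L_v>y_v+2h)\ge\Prob(R\ge y_v),\qquad \Prob(n_v-L_v\ge y_v-2h)\le\Prob(R\ge y_v+\gamma n_v/3).
\]
By log-concavity, $\Prob(R\ge y+1)/\Prob(R\ge y)$ is nonincreasing in the integer $y$, and at $y=\lceil n_v/2\rceil$ it is $1-\Omega(n_v^{-1/2})$. As $y_v\ge n_v/2$, this gives
\[
\Prob(R\ge y_v+\gamma n_v/3)\le e^{-\Omega(\gamma\sqrt\mu)}\,\Prob(R\ge y_v),\qquad\text{where }\gamma\sqrt\mu\gtrsim d^{3/4-10u-3\eta}.
\]
Now count, among the vertices $v\notin M$ with $\mu/2\le n_v\le2\mu$, those satisfying each of the two inequalities for $L_v$. One label in $U$ changes either count by $O(d)$. By McDiarmid's inequality, both counts are w.v.h.p.\ within $\tO(d\sqrt n)=o(s_5(\ell))$ of their means. This proves~\eqref{eq:final}.

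Thus a.a.s.\ \eqref{eq:final} holds for all top labels $m\neq\ell$. With~\eqref{eq:s7}, it gives $s_7(\ell)\gtrsim nd^{5/4-18u}$. Since $u<1/10$, the error term $\tO(nd^{-8u})$ in~\eqref{eq:final} is negligible compared with $d^{3/4-10u-4\eta}s_7(\ell)$, and the proposition follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:elim} at time $7$ to all labels other than $\ell$. By Proposition~\ref{prop:seven} and~\eqref{eq:u}, its parameter satisfies $\gamma\gtrsim d^{15/4-38u-10\eta}\ge d^{1/8}$. Hence $s_8(\ell)=n-o(n)$.

Suppose that the set $S$ of vertices with a label other than $\ell$ has size $o(n)$. A vertex that does not take $\ell$ in the next round has at least $(1/2-o(1))d$ neighbors in $S$. By Lemma~\ref{lem:pseudo}(d), there are $\tO(|S|/d)$ such vertices. Since $n/d^5=d^{u-1}$, all vertices carry the label $\ell$ after five further rounds, that is, at time $13$.

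We have $\ell\le K_0\le d^{1/4}$. Let $x=d+\sqrt{2d\log d}$. A given basin has size at least $x$ with probability at most $d^{-1+o(1)}$, so a.a.s.\ the basin of $\ell$ is smaller than $x$. On the other hand, reveal the basins of the labels $1,\ldots,d^2$ in order. W.v.h.p.\ they cover $O(d^3)$ vertices. So, conditionally on the previous ones, each basin size dominates a binomial variable with mean $d-O(\rho)$, and reaches $x$ with probability at least $d^{-1-o(1)}$. A.a.s.\ one of them does, and therefore the basin of $\ell$ is not a largest one.
\end{proof}

\end{document}
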